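\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Rs}{\mathbb{R}^{\sharp}}
\newcommand{\A}{\mathbb{A}}
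\newcommand{\dd}{\mathsf{d}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Time-periodic FSI with large forces]{Time-periodic weak solutions for an incompressible fluid interacting with a linear or nonlinear Koiter shell: closed cavities and large forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional Navier--Stokes equations in a domain bounded by a curved, undamped Koiter shell, driven by time-periodic forces. Periodic weak solutions were known for linear shells with an inflow/outflow boundary and for flat plates, in each case for forces of restricted size. We prove their existence for curved shells that enclose a fixed volume and for curved nonlinear Koiter shells, which answers two open questions. We then treat forces of arbitrary size. If the displacement is confined between two stops, a periodic solution exists for every force and every period. Without stops, for a linear shell with inflow/outflow, periodic solutions exist under increasing load unless the shell reaches the limit of the admissible geometry. This exception does occur.
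\end{abstract}

\maketitle

\section{Introduction}

A vessel driven by a heart beat is expected to move with the period of the driving force. For a viscous fluid bounded by an elastic shell this is far from obvious: the shell has no damping of its own, and the fluid domain is one of the unknowns. This paper asks \emph{for which geometries, elastic laws and forces a periodic motion exists}.

For the Cauchy problem, weak solutions exist for data of any size until the geometry degenerates. This was shown in \cite{CDEG,Gr08} for plates, in \cite{LR14} for linear Koiter shells and in \cite{MuS} for nonlinear Koiter shells.

The periodic theory is less complete. Strong solutions for damped structures and small forces were found in \cite{Cas,BMR}. M\^indril\u{a} and Schwarzacher constructed weak solutions, first for a flat linear plate \cite{MSplate} and then for a curved linear shell with a dynamic pressure condition on a non-empty part of the boundary \cite{MSshell}. The latter paper is our starting point. Later work covers multilayered walls \cite{MR25} and flat nonlinear Koiter plates \cite{M26}. All these results restrict the size of the forces. For different models see \cite{KMNT} (a compressible fluid and a viscoelastic beam) and \cite{BG} (a rigid body on a spring, with data of any size). We extend the main theorem of \cite{MSshell} in three directions.
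\begin{itemize}
\item \emph{Closed cavities.} The inflow/outflow boundary may be empty, and the shell may even be a closed surface. An a-priori estimate for curved shells without inflow/outflow is stated as an open problem in \cite[Section 1.2]{MSshell}.
\item \emph{Curved nonlinear shells.} We allow the nonlinear Koiter energy over a curved reference surface. This is stated as an open problem in \cite[Section 1.4]{M26}.
\item \emph{Forces of any size.} Our a-priori estimate holds for all forces and uses only a pointwise bound on the displacement. It leads to a periodic counterpart of existence up to degeneracy.
\end{itemize}

\subsection{The model}
\subsubsection*{The geometric setting}
Let $\Omega\subset\R^3$ be a bounded domain of class $C^3$ with outer normal $\nu$. Its boundary is the disjoint union of the shell $M$, the inflow/outflow part $\Gamma_p$ and the rigid wall $\Gamma_D$. The sets $M$ and $\Gamma_p$ are relatively open, and $M$ is non-empty and connected, with Lipschitz boundary. Each of $\Gamma_p$, $\Gamma_D$, $\partial M$ may be empty. The cavity is called \emph{closed} if $\Gamma_p=\emptyset$, and \emph{open} otherwise. We set $\iota=1$ in the first case and $\iota=0$ in the second. We work directly on $M$, with its surface measure and covariant derivatives, and extend functions on $M$ by zero to $\partial\Omega$.

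Let $S=\nabla\nu$ be the Weingarten map, with eigenvalues $\kappa_1,\kappa_2$. Let $L_0$ be the largest number such that $(y,s)\mapsto y+s\nu(y)$ is a diffeomorphism on $\partial\Omega\times(-L_0,L_0)$. We use $(y,s)$ as coordinates. Their Jacobian is
\[
J(y,s)=(1+s\kappa_1)(1+s\kappa_2)\in(0,4),\qquad\text{and we write } J_\eta(y)=J(y,\eta(y)).
\]
The smallest radius of curvature of $M$ is $r_M=1/\sup_{M,i}|\kappa_i|\in[L_0,\infty]$.

For $\eta\in C(\partial\Omega)$ with $\norm{\eta}_\infty<L_0$, the domain $\Omega_\eta$ arises from $\Omega$ on replacing the layer $\{-L_0<s<0\}$ by $\{-L_0<s<\eta(y)\}$. Its boundary is parametrized by $\phi_\eta(y)=y+\eta(y)\nu(y)$, with area-weighted normal
\[
N_\eta=J_\eta\big(\nu-(I+\eta S)^{-1}\nabla\eta\big).
\]
The change of volume is $\Vol(\eta)=\int_M\int_0^{\eta}J\,ds\,dA$. In a closed cavity it is conserved, and we prescribe its value $V$. In an open cavity there is no constraint, and $V$ stands for $0$.

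\subsubsection*{The Koiter elastic energy}
By a \emph{linear shell} we mean any continuous, coercive quadratic form $K$ on $H^2_0(M)$. This includes the linearized Koiter energy used in \cite{MSshell}. The \emph{nonlinear shell} with thickness parameter $h>0$ has the energy
\begin{equation}\label{eq:K}
K(\eta)=\frac h2\int_M|\G(\eta)|_\A^2\,dA+\frac{h^3}{6}\int_M|\Rs(\eta)|_\A^2\,dA,
\end{equation}
where $\G(\eta)=\nabla\phi_\eta^T\nabla\phi_\eta-I$ and $\Rs(\eta)=\nabla^2\phi_\eta\cdot N_\eta+S$ are the change of metric and the modified change of curvature; see \cite{Ci05,MuS}. Here
\[
|X|_\A^2=\A X:X=a_1(\operatorname{trace}X)^2+a_2|X|^2,
\]
with $a_1\ge0$ and $a_2>0$ determined by the Lam\'e constants. The factors in \eqref{eq:K} are normalized as in \cite{MSshell}.

\subsubsection*{The equations}
Let $I=\R/T\mathbb Z$, so that all functions of time are $T$-periodic. The system is
\begin{equation}\label{eq:sys}
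\begin{cases}
\partial_t\bu+(\bu\cdot\nabla)\bu=\Delta\bu-\nabla p+\mathbf f,\quad\dv\bu=0&\text{in }\Omega_{\eta(t)},\\
\bu\times\nu=0,\quad p+\frac12|\bu|^2-\partial_\nu\bu\cdot\nu=P&\text{on }\Gamma_p,\\
\bu=0&\text{on }\Gamma_D,\\
\bu\circ\phi_\eta=\partial_t\eta\,\nu&\text{on }M,\\
\partial_{tt}\eta+K'(\eta)=g-\nu\cdot\big((\nabla\bu-pI)\circ\phi_\eta\big)N_\eta&\text{on }M,\\
\eta=|\nabla\eta|=0&\text{on }\partial M.
\end{cases}
\end{equation}
We adopt the weak formulation of \cite{MSshell}, whose viscous term is $\nabla\bu:\nabla\bq$, and \eqref{eq:sys} is the strong form belonging to it. The term $\partial_\nu\bu\cdot\nu$ vanishes on flat parts of $\Gamma_p$. The forces $\mathbf f,g,P$ are always square integrable over $I\times\R^3$, $I\times M$, $I\times\Gamma_p$. We put
\[
\dd(t)^2=\norm{\mathbf f(t)}_{L^2}^2+\norm{g(t)}_{L^2}^2+\norm{P(t)}_{L^2}^2,\qquad
\D^2=\sup_{t\in\R}\int_t^{t+1}\dd^2 .
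\]
For fixed $T$, the quantity $\D$ is equivalent to the $L^2$ norm over one period. The energy is
\[
E(t)=\frac12\int_{\Omega_{\eta(t)}}|\bu|^2dx+\frac12\int_M|\partial_t\eta|^2dA+K(\eta(t)).
\]

\subsection{Main results}
Weak solutions are introduced in Definition~\ref{def:weak}. The first theorem settles the two open problems. The factor $\sigma$ records the stiffness of the shell.

\begin{theorem}[Closed cavities and nonlinear shells]\label{thm:A}
Let the shell be linear or nonlinear, and the cavity open or closed. There are $\varepsilon,C>0$, depending only on $\Omega,M,\Gamma_p$ and $K$, with the following property. If $T>0$, $\sigma\ge1$ and
\[
\D^2/\sigma+V^2\le\varepsilon,
\]
then \eqref{eq:sys} with the elastic energy $\sigma K$ has a $T$-periodic weak solution such that
\[
\esssup_IE\le C(\D^2+\sigma V^2),\qquad\norm{\eta}_\infty^2\le C(\D^2/\sigma+V^2).
\]
\end{theorem}

For large forces something must keep the shell inside the region where the model makes sense. We first impose $|\eta|\le L$ by two \emph{stops}, which act on the shell only. They add to the shell equation a reaction force $\mu$, a measure supported in $\{|\eta|=L\}$. We call $L\in(0,L_0)$ \emph{admissible} if
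\begin{itemize}
\item the shell is linear, or
\item the shell is nonlinear and $L+20h\le r_M$, or
\item the shell is nonlinear and $L\le L_*$, where $L_*=L_*(\Omega,M,h,a_1/a_2)>0$ is given by Lemma~\ref{lem:koiter}.
\end{itemize}
The second condition says that the shell is thin compared with the radii of curvature of the parallel surfaces it can reach. It is void for flat plates.

\begin{theorem}[Arbitrary forces]\label{thm:B}
Let $L$ be admissible and, if the cavity is closed, let $\Vol(-L)<V<\Vol(L)$. Then for every $T>0$ and all forces $(\mathbf f,g,P)$ there is a $T$-periodic weak solution with stops at height $L$. Every such solution satisfies
\begin{equation}\label{eq:main}
\int_I\norm{\bu}_{H^1(\Omega_\eta)}^2dt\le C\int_I\dd^2dt,\qquad\esssup_IE\le C(1+\D^2),
\end{equation}
where $C$ is independent of $T$ and of the forces.
\end{theorem}

Next we remove the stops and increase the load. We refer to the forces $\lambda(\mathbf f,g,P)$ as the \emph{load} $\lambda\ge0$.

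\begin{theorem}[Continuation in the load]\label{thm:C}
Let $L$ and $V$ be as in Theorem~\ref{thm:B}, and assume:
\begin{equation}\tag{E}\label{eq:E}
\text{every solution with stops at height $L$ and zero forces satisfies }\norm{\eta}_\infty<L.
\end{equation}
For arbitrary $T$ and $(\mathbf f,g,P)$ there is $\lambda_L\in(0,\infty]$ such that:
\begin{enumerate}
\item for each load $\lambda<\lambda_L$, system \eqref{eq:sys} has a periodic weak solution with $\norm\eta_\infty\le L$;
\item if $\lambda_L<\infty$, then for some load $\lambda\le\lambda_L$ it has a periodic weak solution with $\norm\eta_\infty=L$.
\end{enumerate}
\end{theorem}

Unforced solutions are at rest, so \eqref{eq:E} only concerns the equilibria of the shell. In the setting of \cite{MSshell} it always holds.

\begin{corollary}[Existence up to degeneracy]\label{cor:D}
Let the shell be linear and the cavity open. For arbitrary $T$ and $(\mathbf f,g,P)$, let $\lambda^*\in[0,\infty]$ be the infimum of the loads for which \eqref{eq:sys} has no periodic weak solution.
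\begin{enumerate}
\item We have $\lambda^*>0$. If $\lambda^*<\infty$, then for every $L\in(0,L_0)$ there is a periodic weak solution with $\norm\eta_\infty=L$ for some load $\lambda\le\lambda^*$. The same holds for flat linear or nonlinear plates, in open cavities and in closed cavities with $V=0$.
\item If $\mathbf f=0$, $P=0$ and $g\neq0$ is independent of time, then a periodic weak solution exists if and only if $\lambda\norm{(K')^{-1}g}_\infty<L_0$.
\end{enumerate}
\end{corollary}

\begin{remark}[On the size of the forces]
By part (2), the size restriction in \cite{MSshell} cannot simply be deleted. By part (1), it is needed only to keep the displacement below $L_0$. The threshold in Theorem~\ref{thm:A} is independent of the period and grows like $\sigma^{1/2}$. For linear shells in open cavities, part (2) shows that no threshold can grow faster than $\sigma$. We do not determine the optimal exponent.
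\end{remark}

\begin{remark}[Limitations]
Theorem~\ref{thm:A} needs no thinness assumption. We do not know whether $L+20h\le r_M$ can be dropped in Theorem~\ref{thm:B} for large displacements of nonlinear shells. For curved shells that are nonlinear or enclose a fixed volume, \eqref{eq:E} is a hypothesis which we do not verify for large $L$. No uniqueness is claimed.
\end{remark}

\subsection{Mathematical strategy and technical novelties}
The energy inequality controls only velocities. To control the elastic energy, one tests with the displacement and a solenoidal extension of it. This idea is due to \cite{MSplate,MSshell}. We develop it as follows.
\begin{enumerate}
\item \textbf{A bounded test function.} With the convective term in rotational form, all cubic terms are bounded by the dissipation times the supremum of the test function. Hence no smallness is needed. We then perturb the energy by a cross term, a classical device for damped waves; compare \cite{CR} for a fluid--plate model.
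\item \textbf{A nonlinear test function.} The inequality $\langle K'(\eta),\eta\rangle\ge2K(\eta)$, on which \cite{M26} rests, fails in general for curved shells. We test with $\sinh(\Lambda(\eta-c(t)\chi))$ instead. The shift $c(t)\chi$ preserves the volume and so removes the unknown mean pressure. Exponential test functions are familiar from second order equations with quadratic growth \cite{BMP}.
\item \textbf{One Galerkin limit and a degree argument.} The new test function does not belong to the Galerkin space. We therefore prove the estimate for limit solutions only, and pass it back to the approximations by strong convergence of the energy. The no-slip condition is penalized, in the spirit of \cite{FS}, and so are the stops and the volume constraint.
\end{enumerate}
The splitting of test functions into an extension and a part with zero trace follows \cite{CDEG,Gr08,LR14}. Strong convergence of second derivatives by testing with the displacement goes back to \cite{BS}; see also \cite{MR26}.

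\subsection{Overview of the paper}
Section~\ref{sec:prelim} contains the function spaces, the notion of solution, the extension operator and two density results. The a-priori estimates are in Section~\ref{sec:est}. Section~\ref{sec:proof} constructs the solutions and proves the main results.

\section{Preliminaries}\label{sec:prelim}

Throughout, $L\in(0,L_0)$ is fixed and $L_2=(L+L_0)/2$. Integrals without a specified measure refer to volume, area or time.

\subsection{Function spaces on variable domains}
A function $\bv\in W^{1,p}(\Omega_\eta)$ is absolutely continuous on almost every normal line. Its trace is $\tr_\eta\bv(y)=\lim_{s\uparrow\eta(y)}\bv(y,s)$. When we speak of convergence, functions on $\Omega_\eta$ and their gradients are extended by zero.

\begin{lemma}\label{lem:tools}
Let $\eta,\beta,\eta_n\in C(\partial\Omega)$ be bounded by $L'<L_0$.
\begin{enumerate}
\item With $C=C(\Omega,L')$, we have $\norm{\tr_\eta\bv}_{L^2(\partial\Omega)}\le C\norm\bv_{H^1(\Omega_\eta)}$ and
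\begin{align}
\norm{\tr_\eta\bv-\tr_\beta\bv}_{L^2(\partial\Omega)}&\le C\norm{\eta-\beta}_\infty^{1/2}\norm{\nabla\bv}_{L^2(\Omega_\eta)}\quad\text{if }\beta\le\eta,\label{eq:lines}\\
\norm{\bv}_{L^2(\Omega_\eta)}&\le C\big(\norm{\nabla\bv}_{L^2(\Omega_\eta)}+\norm{\tr_\eta\bv\times\nu}_{L^2(\partial\Omega)}\big).\label{eq:poinc}
\end{align}
\item If $\eta_n\to\eta$ uniformly and $\norm{\bv_n}_{H^1(\Omega_{\eta_n})}$ is bounded, then for a subsequence and some $\bv\in H^1(\Omega_\eta)$ we have $\bv_n\to\bv$ and $\tr_{\eta_n}\bv_n\to\tr_\eta\bv$ strongly in $L^2$, and $\nabla\bv_n\rightharpoonup\nabla\bv$.
\item If $\eta\in H^2(\partial\Omega)$, then $H^1(\Omega_\eta)\subset L^5(\Omega_\eta)$, with a constant depending on $\Omega$, $L'$ and $\norm\eta_{H^2}$. Moreover,
\begin{equation}\label{eq:gauss}
\int_{\Omega_\eta}\dv\bv=\int_{\partial\Omega}\tr_\eta\bv\cdot N_\eta\qquad\text{for }\bv\in W^{1,p}(\Omega_\eta),\ p>1.
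\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Integration along normal lines gives \eqref{eq:lines} and reduces the other two bounds to the fixed domain $\Omega_{-L'}$. There \eqref{eq:poinc} follows by the usual compactness argument, since no non-zero constant vector is normal at all points of $\partial\Omega$.

(2) Take $\beta\in C^1(\partial\Omega)$ with $\eta-\epsilon<\beta<\eta$. On $\Omega_\beta$ the embedding into $L^2$ and the trace are compact. For large $n$, the layer $\Omega_{\eta_n}\setminus\Omega_\beta$ contributes $O(\epsilon^{1/2})$ to both norms, by (1).

(3) As in \cite{LR14}, map $\Omega$ onto $\Omega_\eta$ by $(y,s)\mapsto(y,s+\eta(y)\alpha(s))$, where $\alpha(0)=1$, $\alpha=0$ near $-L_0$ and $\sup|\alpha'|<1/L'$. The Jacobian is bounded above and below, and the gradient lies in every $L^q$, $q<\infty$. So $H^1(\Omega_\eta)$ is pulled back into $W^{1,p}(\Omega)$ for all $p<2$, which gives the embedding. Since $\partial\Omega_\eta$ is a continuous graph, smooth functions are dense in $W^{1,p}(\Omega_\eta)$. As $N_\eta\in L^{p'}$, formula \eqref{eq:gauss} follows from the smooth case.
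\end{proof}

The same density argument gives Reynolds' formula
\begin{equation}\label{eq:rey}
\frac d{dt}\int_{\Omega_\eta}v=\int_{\Omega_\eta}\partial_tv+\int_M\tr_\eta v\ \partial_t\eta\,J_\eta
\end{equation}
for continuous $\eta$. It holds if $v\in H^1$ in space-time and $\partial_t\eta\in L^2$, or if $v\in W^{1,1}$ and $\partial_t\eta\in L^\infty$.

Let $\V_\eta$ be the space of pairs $(\bv,v)\in H^1(\Omega_\eta)\times L^2(M)$ such that
\[
\dv\bv=0,\qquad\tr_\eta\bv=v\nu\text{ on }M,\qquad\tr_\eta\bv=0\text{ on }\Gamma_D,\qquad\tr_\eta\bv\times\nu=0\text{ on }\Gamma_p.
\]
By \eqref{eq:gauss}, such pairs satisfy $\iota\int_MvJ_\eta=0$.

\subsection{Weak solutions}
A \emph{test pair} for $\eta$ is a pair $(\bq,\xi)$ with $\bq\in L^\infty_tH^1_x$, $\partial_t\bq\in L^2_tL^2_x$, $\xi\in L^2(I;H^2_0(M))\cap H^1(I;L^2(M))$ and $(\bq(t),\xi(t))\in\V_{\eta(t)}$ for almost all $t$. Given $(\bu,\eta)$, we write
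\begin{align*}
\Nc(\bq,\xi)&=\int_{\Omega_\eta}\big(-\bu\cdot\partial_t\bq+(\curl\bu\times\bu)\cdot\bq+\nabla\bu:\nabla\bq\big)
-\int_M\Big(\partial_t\eta\,\partial_t\xi+\frac12\partial_t\eta\,J_\eta\tr_\eta\bu\cdot\tr_\eta\bq\Big),\\
\ell(\bq,\xi)&=\int_{\Omega_\eta}\mathbf f\cdot\bq+\int_Mg\xi-\int_{\Gamma_p}P\,\bq\cdot\nu .
\end{align*}

\begin{definition}\label{def:weak}
Let $\eta\in L^\infty(I;H^2_0(M))\cap W^{1,\infty}(I;L^2(M))$ and $\bu\in L^\infty_tL^2_x\cap L^2_tH^1_x$. Assume that $\norm\eta_\infty\le L$, that $(\bu,\partial_t\eta)\in\V_\eta$ for almost all $t$, and that $\Vol(\eta)=V$ if the cavity is closed. Let $\mu$ be a finite signed measure on $I\times M$, supported in $\{|\eta|=L\}$, with $\eta\mu\ge0$.

We call $(\bu,\eta,\mu)$ a \emph{periodic weak solution with stops at height $L$} if
\begin{equation}\label{eq:weak}
\int_I\big(\Nc(\bq,\xi)+\langle K'(\eta),\xi\rangle\big)dt+\int\xi\,d\mu=\int_I\ell(\bq,\xi)\,dt
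\end{equation}
for all test pairs (with $\xi$ continuous if $\mu\ne0$), and if, in the sense of distributions on $I$,
\begin{equation}\label{eq:energy}
\frac d{dt}E+\int_{\Omega_\eta}|\nabla\bu|^2\le\ell(\bu,\partial_t\eta).
\end{equation}
If this holds with $\mu=0$ for some $L<L_0$, then $(\bu,\eta)$ is a \emph{periodic weak solution} of \eqref{eq:sys}.
\end{definition}

In \cite{MSshell} the convective term is $\frac12\big((\bu\cdot\nabla)\bu\cdot\bq-(\bu\cdot\nabla)\bq\cdot\bu\big)$. It differs from ours by $\frac12\dv(|\bu|^2\bq-(\bu\cdot\bq)\bu)$. This field lies in $W^{1,10/9}$, and its trace vanishes because $\bu$ and $\bq$ are parallel to $\nu$ on the boundary. By \eqref{eq:gauss} the two formulations agree.

We will use the abbreviations
\[
X_0=\norm\bu_{L^2(\Omega_\eta)}+\norm{\partial_t\eta}_{L^2(M)},\qquad X=X_0+\norm{\nabla\bu}_{L^2(\Omega_\eta)}.
\]
For a solution, Lemma~\ref{lem:tools}(1) gives $X\le C\norm{\nabla\bu}_{L^2}$. So \eqref{eq:energy} and Young's inequality yield
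\begin{equation}\label{eq:diff}
\frac d{dt}E+\frac1CX^2\le C\dd^2.
\end{equation}

\subsection{A divergence-free extension operator}
We use a form of the extension of \cite{LR14,MuS} that does not depend on $\eta$. Let $\alpha(s)$ be smooth, equal to $1$ for $s\ge-L_2$ and to $0$ near $s=-L_0$. Fix $\psi_0\in C_c^\infty(\Omega_{-L_2})$ with integral one. Let $\mathcal B$ be the Bogovski\u{\i} operator of $\Omega_{-L_2}$ \cite{Bog}, a right inverse of the divergence that is bounded from mean-free $L^p$ functions to $W^{1,p}_0$ for $1<p<\infty$. For $\zeta\in L^2(\partial\Omega)$ define on $\Omega_{L_2}$
\[
\F_0\zeta=\frac{\alpha(s)\zeta(y)}{J(y,s)}\,\nu(y)-\mathcal B\Big(\frac{\alpha'\zeta}{J}-\psi_0\int_{\partial\Omega}\zeta\Big).
\]
Since $\dv(a\nu)=J^{-1}\partial_s(Ja)$, we have $\dv\F_0\zeta=\psi_0\int\zeta$. For $\zeta$ defined on $M$, put $\F\zeta=\F_0\zeta$ in a closed cavity. In an open cavity put $\F\zeta=\F_0(\zeta-\psi_p\int\zeta)$, where $\psi_p\in C_c^1(\Gamma_p)$ has integral one.

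The operator $\F$ is bounded from $L^2$ to $L^2$, from $L^\infty$ to $L^\infty$, and from $H^1_0(M)$ to $H^1$. If $\norm\eta_\infty\le L_2$, then
\[
\tr_\eta\F(\xi J_\eta)=\xi\nu\ \text{ on }M,\qquad\dv\F(\xi J_\eta)=\iota\psi_0\int_M\xi J_\eta,
\]
and the conditions on $\Gamma_D$ and $\Gamma_p$ hold. Given $\chi\in C_c^3(M)$ with $0\le\chi\le1$ and $\chi\not\equiv0$, the function
\[
\Pi_\eta\xi=\xi-\iota\,\frac{\int_M\xi J_\eta}{\int_M\chi J_\eta}\,\chi
\]
therefore has a solenoidal extension. H\"older's inequality, applied to each term, shows that for $\bq=\F(\xi J_\eta)$
\begin{equation}\label{eq:basic}
|\Nc(\bq,\xi)|+|\ell(\bq,\xi)|\le C\norm\xi_\infty X_0X+C(X+\dd)\big(\norm{\partial_t\xi}_{L^2}+\norm\xi_{H^1}+\norm\xi_\infty\norm\eta_{H^1}\big).
\end{equation}
Here the norms are spatial and $C=C(\Omega,M,\Gamma_p,L)$. The estimate does not use any equation or boundary condition for $\bu$.

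\subsection{Density of test functions}\label{sec:dens}
Fix $L_1<L_2$ and $R>0$, and let
\[
\mathcal A=\{\eta\in H^2_0(M):\norm\eta_\infty\le L_1,\ \norm\eta_{H^2}\le R\}.
\]
Let $d(y)$ be the distance to $\partial\Omega\setminus M$. On a disc of radius $2d(y)$ about $y$, a function $\eta\in H_0^2(M)$ vanishes on a fixed proportion of the area. So the scaled Poincar\'e and Sobolev inequalities give $|\eta|\le CRd$ on $\mathcal A$. Let $\tilde d$ be the regularized distance \cite[Chapter VI]{St}, which is comparable to $d$ and satisfies $|\nabla^j\tilde d|\le Cd^{1-j}$. Fix $\theta\in(L_1/L_2,1)$ and put $\rho=L_2\tanh(A\tilde d)$ with $A$ large, or $\rho=L_2$ if $M=\partial\Omega$. Then $\rho$ is Lipschitz, vanishes exactly outside $M$, and
\[
|\nabla^2\rho|\le C/\rho\ \text{ on }M,\qquad|\eta|\le\theta\rho\ \text{ for all }\eta\in\mathcal A.
\]
Let $B=\Omega_\rho$ and $W=\{\bz:(\bz,0)\in\V_\rho\}\subset H^1(B)$. For $\beta$ in a fixed countable dense subset of $C(\overline M)$, put
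\[
W^\beta=\big\{\bz\in W:\bz=0\text{ on }\{y\in M,\ s>\max(\beta,-\theta\rho)\}\big\}.
\]
If $\eta\in\mathcal A$ and $\beta<\eta$ on $\overline M$, then $(\bz,0)\in\V_\eta$ for all $\bz\in W^\beta$. We fix a countable set $Z\subset W$ that contains a dense subset of each $W^\beta$.

\begin{lemma}\label{lem:orth}
Let $\eta\in\mathcal A$ and $(\bv,v)\in\V_\eta$. Suppose that $(\bv,v)$ is orthogonal in $L^2(\Omega_\eta)\times L^2(M)$ to all $(\bz,0)$ with $\bz\in W^\beta$, $\beta<\eta$, and to all $(\F(\xi J_\eta),\xi)$ with $\xi\in\Pi_\eta H^2_0(M)$. Then $(\bv,v)=0$.
\end{lemma}

\begin{proof}
The first family contains all solenoidal fields in $C_c^\infty(\Omega_\eta)$. Hence $\bv=\nabla\pi$, and $\pi\in H^1(\Omega_\eta)$ by integration along normal lines. In an open cavity this family also contains $\F_0\zeta$ for mean-free $\zeta\in C^1_c(\Gamma_p)$. By \eqref{eq:gauss}, $\pi$ is then constant on $\Gamma_p$, and we make this constant zero. The second family now gives
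\[
\int_M(J_\eta\tr_\eta\pi+v)\xi=0\qquad\text{for all }\xi\in\Pi_\eta H^2_0(M).
\]
So $v=-J_\eta\tr_\eta\pi$ on $M$, in the closed case after adding a constant to $\pi$. By \eqref{eq:gauss} once more, $\int|\bv|^2=\int\dv(\pi\bv)=\int_MvJ_\eta\tr_\eta\pi=-\int_Mv^2$.
\end{proof}

\begin{lemma}\label{lem:dens}
Let $\eta\in W^{1,\infty}(I;L^2(M))$ take values in $\mathcal A$, and let $(\bz,0)$ be a test pair for $\eta$. Then $\bz$, extended by zero, is a limit of finite sums of functions
\begin{equation}\label{eq:simple}
\varphi(t)\bz_0,\qquad\varphi\in C^1(I),\quad\bz_0\in Z\cap W^\beta,\quad\beta<\eta\text{ on }\operatorname{supp}\varphi\times\overline M,
\end{equation}
weakly-$*$ in $L^\infty(I;H^1(B))$ and weakly in $H^1(I;L^2(B))$.
\end{lemma}

\begin{proof}
The trace of $\bz$ on $M$ vanishes, so $\bz\in L^\infty(I;W)\cap H^1(I;L^2(B))$ by \eqref{eq:gauss} and \eqref{eq:rey}. We move its support away from the shell. Let $\Theta_r$ be the flow on $(-1,1)$ of a smooth, non-negative, compactly supported vector field equal to $1$ on $[-\theta,\theta]$. In the wedge $\{y\in M,\ |s|<\rho(y)\}$ put
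\[
\Psi_\delta(y,s)=\big(y,\rho\,\Theta_{r_\delta}(s/\rho)\big),\qquad r_\delta=\frac{3\delta}{\rho+\delta},
\]
and let $\Psi_\delta$ be the identity in the rest of $B$. This is a $C^2$ diffeomorphism of $B$, and $\Psi_\delta\to\mathrm{id}$ in $C^1_{\rm loc}(B)$ as $\delta\to0$. The $j$-th derivatives of $r_\delta$ and $s/\rho$ are $O(\rho^{-j})$ for $j\le2$. Hence, uniformly in $\delta$,
\[
|\nabla\Psi_\delta|+|(\nabla\Psi_\delta)^{-1}|\le C,\qquad|\nabla^2\Psi_\delta|\le C/\rho\ \text{ in the wedge}.
\]
Elements of $W$ vanish at $s=\rho$, so $\int|\bz|^2\rho^{-2}\le C\int|\partial_s\bz|^2$ over the wedge. Thus the Piola transform
\[
\bz\mapsto\bz^\delta=\det(\nabla\Psi_\delta)(\nabla\Psi_\delta)^{-1}\bz\circ\Psi_\delta
\]
is uniformly bounded on $W$ and on $L^2(B)$, and it tends to the identity strongly on $L^2(B)$. It does not depend on time. So $\bz^\delta$ stays bounded in the two spaces of the statement and converges to $\bz$ in the required sense.

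Let $\eta(t)-\delta<\beta<\eta(t)$ and $\tilde\beta=\max(\beta,-\theta\rho)$. Both $\tilde\beta/\rho$ and $\eta(t)/\rho$ lie in $[-\theta,\theta]$, and
\[
0\le(\eta(t)-\tilde\beta)/\rho\le\min\{2,\delta/\rho\}\le r_\delta.
\]
So $\Psi_\delta$ maps $\{s>\tilde\beta\}$ into $\{s>\eta(t)\}$, that is, $\bz^\delta(t)\in W^\beta$. Since $\eta$ is continuous, one $\beta$ works on a whole time interval. A partition of unity and mollification in time approximate $\bz^\delta$ by sums of smooth functions with values in the spaces $W^\beta$, each supported in such an interval. These are $C^1$-limits of sums of functions \eqref{eq:simple}. The approximations stay bounded, so a diagonal sequence has the required properties.
\end{proof}

\section{A-priori estimates}\label{sec:est}

\subsection{The elastic energy}
Write $\bp=\nabla\eta$. For tangent vectors $e,e'$,
\[
\nabla^2\phi_\eta(e,e')=(\nabla^2\eta-S-\eta S^2)(e,e')\,\nu+(\bp\cdot e)Se'+(\bp\cdot e')Se+\eta(\nabla_eS)e'.
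\]
With $\tilde S=J_\eta S(I+\eta S)^{-1}=S+\eta(\det S)I$ we obtain
\begin{equation}\label{eq:GR}
\G=2\eta S+\eta^2S^2+\bp\otimes\bp,\qquad\Rs=J_\eta\nabla^2\eta-Q+r,\qquad Q=\bp\otimes\tilde S\bp+\tilde S\bp\otimes\bp.
\end{equation}
Here $r=(1-J_\eta)S-\eta J_\eta S^2+\eta r_1$, where $r_1$ is linear in $\bp$ and polynomial in $\eta$, with continuous coefficients. In particular $K$ is a continuous polynomial on $H^2_0(M)$, so $K$ and $K'$ are Lipschitz on bounded sets. Integration by parts gives
\begin{equation}\label{eq:GN}
\norm{\bp}_{L^4}^2\le C\norm\eta_\infty\norm\eta_{H^2}.
\end{equation}

For a nonlinear shell let $k=1/(r_M-L)$ and $\Lambda=4k$. For a linear shell let $\Lambda=0$. Define
\[
F(s)=\frac{\sinh(\Lambda s)}\Lambda\qquad(F(s)=s\text{ if }\Lambda=0).
\]
For the degree argument we connect $K$ with a convex energy:
\[
K_0(\eta)=\norm\eta_{H^2}^2+\Lambda^2\norm{\nabla\eta}_{L^4}^4,\qquad K_\tau=\tau K+(1-\tau)K_0,\quad\tau\in[0,1].
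\]

\begin{lemma}\label{lem:koiter}
There is $L_*>0$ such that the following holds for every admissible $L$ and every $\chi\in C_c^3(M)$ with $0\le\chi\le1$. There are $a,b>0$ such that, for all $\tau\in[0,1]$,
\begin{align}
a\norm\eta_{H^2}^2-b\le K_\tau(\eta)&\le b(1+\norm\eta_{H^2}^2)&&\text{if }\norm\eta_\infty\le L_2,\label{eq:coerc}\\
\langle K_\tau'(\eta),F(\eta-c\chi)\rangle&\ge aK_\tau(\eta)-b&&\text{if }\norm\eta_\infty\le L,\ |c|\le L.\label{eq:mult}
\end{align}
Moreover, for $\eta,\tilde\eta\in\mathcal A$,
\begin{equation}\label{eq:gard}
\langle K_\tau'(\eta)-K_\tau'(\tilde\eta),\eta-\tilde\eta\rangle\ge a\norm{\eta-\tilde\eta}_{H^2}^2-C(R)\norm{\eta-\tilde\eta}_{W^{1,4}}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat $\tau=0$ and $\tau=1$. For a linear shell, \eqref{eq:coerc} and \eqref{eq:gard} are clear, and \eqref{eq:mult} follows from convexity: $\langle K_\tau'(\eta),\eta-c\chi\rangle\ge K_\tau(\eta)-K_\tau(c\chi)$. Let the shell be nonlinear.

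By \eqref{eq:GR}, $|\bp|^2\le|\G|+C$ and
\begin{equation}\label{eq:hess}
J_\eta|\nabla^2\eta|\le|\Rs|+C(1+|\bp|^2).
\end{equation}
Together with \eqref{eq:GN} this gives \eqref{eq:coerc}. For $K_0$, inequality \eqref{eq:gard} is clear. For $K$ it follows from two consequences of \eqref{eq:GR}, valid on $\mathcal A$:
\begin{gather*}
\langle K'(\eta),\xi\rangle=\frac{h^3}3\int_MJ_\eta\A\Rs(\eta):\nabla^2\xi+O(\norm\xi_{W^{1,4}}),\\
\norm{J_\eta\Rs(\eta)-J_{\tilde\eta}\Rs(\tilde\eta)-J_\eta^2\nabla^2(\eta-\tilde\eta)}_{L^2}\le C(R)\norm{\eta-\tilde\eta}_{W^{1,4}}.
\end{gather*}

We turn to \eqref{eq:mult}. Let $\xi=F(\eta-c\chi)$, and evaluate $F,F',F''$ at $\eta-c\chi$. Then $F'\ge1$, $\Lambda|F|\le F'$, $|F''|\le\Lambda F'$ and
\[
\nabla\xi=F'\bp+O(1),\qquad\nabla^2\xi=F'\nabla^2\eta+F''\bp\otimes\bp+O(1+|\bp|).
\]
We write l.o.t.\ for terms bounded by $C(1+\norm\eta_{H^2}^{3/2})$. By \eqref{eq:GN} these include $\norm\eta_{H^1}^2$, $\int|\bp|^3$ and $\int(1+|\bp|)(|\Rs|+|\nabla^2\eta|)$. In view of \eqref{eq:coerc}, it is enough to bound the left side of \eqref{eq:mult} from below by a positive multiple of $\norm{\nabla^2\eta}_{L^2}^2$, up to l.o.t. For $K_0$,
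\begin{align*}
\langle K_0'(\eta),\xi\rangle&=\int_M\big(2F'|\nabla^2\eta|^2+2F''\nabla^2\eta:\bp\otimes\bp+4\Lambda^2F'|\bp|^4\big)+\text{l.o.t.}\\
&\ge\int_M|\nabla^2\eta|^2+\text{l.o.t.}
\end{align*}
For $K$ we differentiate \eqref{eq:GR} in the direction $\xi$ and substitute $J_\eta\nabla^2\eta=\Rs+Q-r$. This gives
\[
D\G\,\xi=2F'\bp\otimes\bp+O(1+|\bp|),\qquad D\Rs\xi=\gamma\Rs+Y+O(1+|\bp|),
\]
where
\[
\gamma=F'+F\,\frac{\partial_sJ(y,\eta)}{J_\eta},\qquad Y=(\gamma-2F')Q+(J_\eta F''-2F\det S)\,\bp\otimes\bp.
\]
The numbers $\kappa_i/(1+\eta\kappa_i)$ are bounded by $k$. Hence $|\partial_sJ|\le2kJ_\eta$, $|Q|\le2kJ_\eta|\bp|^2$ and $|\det S|\le k^2J_\eta$. Since $\Lambda=4k$ and $J_\eta\le4$,
\[
\tfrac12F'\le\gamma\le\tfrac32F',\qquad|Y|\le\big(3+4+\tfrac12\big)kJ_\eta F'|\bp|^2\le30kF'|\bp|^2.
\]
Now $|Y|_\A^2\le2(a_1+a_2)|Y|^2$ and $|\bp\otimes\bp|_\A^2=(a_1+a_2)|\bp|^4$. So Young's inequality gives
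\[
\A\Rs:(\gamma\Rs+Y)\ge\frac{F'}4|\Rs|_\A^2-\frac{|Y|_\A^2}{F'}\ge F'\Big(\frac14|\Rs|_\A^2-1800k^2|\bp\otimes\bp|_\A^2\Big).
\]
Adding the membrane part, we arrive at
\begin{equation}\label{eq:key}
\langle K'(\eta),\xi\rangle\ge\int_MF'\Big(\frac{h^3}{12}|\Rs|_\A^2+h\,(2-600h^2k^2)\,|\bp\otimes\bp|_\A^2\Big)+\text{l.o.t.}
\end{equation}
If $L+20h\le r_M$, then $600h^2k^2\le\frac32$, and \eqref{eq:hess} finishes the proof.

If instead $L\le L_0/2$, then $k$, $F'$ and $1/J_\eta$ are bounded independently of $L$ and $\chi$. So \eqref{eq:key}, \eqref{eq:hess} and \eqref{eq:GN} give
\[
\langle K'(\eta),\xi\rangle\ge a_2(C_1-C_2L^2)\norm{\nabla^2\eta}_{L^2}^2+\text{l.o.t.},
\]
where $C_1,C_2>0$ depend only on $\Omega,M,h$ and $a_1/a_2$. Choose $L_*\le L_0/2$ with $C_2L_*^2<C_1$.
\end{proof}

\subsection{The volume constraint}
From now on $L$ and $V$ are as in Theorem~\ref{thm:B}. Put $m(\eta)=\iota(\Vol(\eta)-V)$, so that $Dm(\eta)\xi=\iota\int_M\xi J_\eta$. The next lemma shifts the test function so that it respects the constraint and keeps the sign of $\eta$ on the stops.

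\begin{lemma}\label{lem:shift}
Let the cavity be closed. There are $c_1\in(0,L)$, $L_1\in(L,L_2)$, $m_0>0$ and $\chi\in C_c^3(M)$, with $0\le\chi\le1$ and $m(-c_1\chi)<0<m(c_1\chi)$, such that the following holds. For $\Phi\in\{F,\mathrm{id}\}$, $\norm\eta_\infty\le L_1$ and $|m(\eta)|\le m_0$, the equation
\begin{equation}\label{eq:shift}
\int_M\Phi(\eta-c\chi)J_\eta=m(\eta)
\end{equation}
has a unique solution $c=c_\Phi(\eta)$, and $|c|<c_1$. It is $C^1$ in $\eta$, with $|Dc_\Phi(\eta)\xi|\le C\norm\xi_{L^1}$.
\end{lemma}

\begin{proof}
Let $2\delta=\min\{\Vol(L)-V,\,V-\Vol(-L)\}$ and $m_0\le\delta$. Since $J\le4$, we have $\int_M(L_1\pm\eta)\ge\delta/4$. Since $|\Phi(s)|\ge|s|$ and $J$ is bounded below on $\{|s|\le L_2\}$, it follows that
\[
\pm\int_M\Phi(\eta\pm L_1)J_\eta\ge\delta',
\]
with $\delta'>0$ independent of $L_1$ and $m_0$. Take $m_0<\delta'/2$. Then choose $L_1,c_1,\chi$ with $\norm{L_1-c_1\chi}_{L^1(M)}$ so small that $\pm\int\Phi(\eta\pm c_1\chi)J_\eta\ge\delta'/2$ and $\pm m(\pm c_1\chi)>0$. The $c$-derivative of the left side of \eqref{eq:shift} is at most $-\int\chi J_\eta$. The intermediate value theorem and the implicit function theorem give the claim.
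\end{proof}

In an open cavity we set $c_\Phi=0$ and fix any $c_1\in(0,L)$, $L_1\in(L,L_2)$, $m_0>0$ and $\chi$. In both cases $Dm(\eta)\,\Phi(\eta-c_\Phi(\eta)\chi)=m(\eta)$.

\subsection{The uniform energy bound}
\begin{proposition}\label{prop:apriori}
Let $(\bu,\eta,\mu)$ be a solution with stops at height $L$ for an elastic energy $\tilde K\ge0$. Let $\Phi\in\{F,\mathrm{id}\}$ and $\chi\in C_c^3(M)$ with $0\le\chi\le1$. Let $c:I\to[-L,L]$ be Lipschitz, and put $\xi=\Phi(\eta-c\chi)$. Assume that $\iota\int_M\xi J_\eta=0$ and that, for some $a\in(0,1]$, $b\ge0$ and almost all $t$,
\[
a|c'|\le\norm{\partial_t\eta}_{L^2},\qquad\langle\tilde K'(\eta),\xi\rangle\ge a\tilde K(\eta)-b,\qquad a\big(c^2+\norm\eta_{H^1}^2\big)\le\tilde K(\eta)+b.
\]
Then $\esssup E\le C(\D^2+b)$, where $C$ depends only on $\Omega,M,\Gamma_p,L,\Phi,\chi$ and $a$.
\end{proposition}

\begin{proof}
Let $\bq=\F(\xi J_\eta)$ and $Y(t)=\int_{\Omega_\eta}\bu\cdot\bq+\int_M\partial_t\eta\,\xi$. The assumptions give
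\[
\norm\xi_\infty\le C,\qquad\norm{\partial_t\xi}_{L^2}\le CX,\qquad\norm\xi_{H^1}^2+\norm\eta_{H^1}^2\le C(\tilde K(\eta)+b),\qquad|Y|\le C(E+b).
\]
Test \eqref{eq:weak} with $\varphi(t)(\bq,\xi)$, where $\varphi\ge0$. Since $|c\chi|\le L$, we have $\xi\mu\ge0$. By \eqref{eq:basic}, in the sense of distributions,
\[
Y'+a\tilde K(\eta)-b\le C(X^2+\dd^2)+C(X+\dd)(\tilde K(\eta)+b)^{1/2}.
\]
By Young's inequality, $Y'+\frac a2\tilde K(\eta)\le C(X^2+\dd^2+b)$. Multiply this by a small $\epsilon>0$ and add \eqref{eq:diff}. The kinetic energy is at most $X^2$. So $\mathcal L=E+\epsilon Y$ satisfies
\[
\tfrac12E-b\le\mathcal L\le2E+b,\qquad\mathcal L'+\epsilon'\mathcal L\le C(\dd^2+b)
\]
for some $\epsilon'>0$. Convolve the second inequality with $e^{-\epsilon't}\mathbf 1_{t>0}$. As $\mathcal L$ is periodic, we get for almost all $t$
\[
\mathcal L(t)\le C\int_0^\infty e^{-\epsilon's}\big(\dd(t-s)^2+b\big)ds\le C(\D^2+b).\qedhere
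\]
\end{proof}

Take $\Phi=F$ and $c=c_F(\eta)$. Lemmas~\ref{lem:koiter} and~\ref{lem:shift} then give the following.

\begin{corollary}\label{cor:apriori}
There is $C_0$, independent of $T$ and the forces, such that every solution with stops, for any energy $K_\tau$ and any load $\lambda\in[0,1]$, satisfies $\esssup E\le C_0(1+\D^2)$.
\end{corollary}

\section{Proof of the main results}\label{sec:proof}

We keep $c_1,L_1,m_0,\chi$ from Lemma~\ref{lem:shift}. The radius $R$ will be chosen in Section~\ref{sec:degree}. It determines $\mathcal A,B,W,Z$ as in Section~\ref{sec:dens}. Constants in this section may depend on $T$ and on the forces, but not on $n$, $\tau$ or $\lambda$.

\subsection{The Galerkin approximation}
Let $H_n\subset C_c^3(M)$ be increasing finite-dimensional spaces that contain $\chi$ and whose union is dense in $H^2_0(M)$. Let $W_n$ be spanned by the first $n$ elements of $Z$. We equip $H_n$ with the scalar product of $L^2(M)$, and $W_n$ with that of $L^2(B)$, written $(\cdot,\cdot)$. Let $\ell_n$ and $\dd_n$ correspond to forces mollified in time at scale $1/n$. Define
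\begin{align*}
\U_n&=\{\eta\in H_n:\norm\eta_{H^2}<R,\ \norm\eta_\infty<L_1,\ |m(\eta)|<m_0\},\\
U_n(\eta)&=K_\tau(\eta)+\frac n2\int_M(|\eta|-L)_+^2+\frac n2m(\eta)^2.
\end{align*}
The unknowns are $\eta:I\to\overline{\U_n}$ and $\bw:I\to W_n$. We write
\[
\bu=\F(\partial_t\eta\,J_\eta)+\bw,\qquad\dot m=\frac d{dt}m(\eta),\qquad\mu_n=n(|\eta|-L)_+\sgn\eta.
\]
For $\tau,\lambda\in[0,1]$ we require, for all $(\xi,\bz)\in H_n\times W_n$ and with $\bq=\F(\xi J_\eta)+\bz$,
\begin{multline}\label{eq:gal}
\frac d{dt}\Big[\int_{\Omega_\eta}\bu\cdot\bq+\int_M\partial_t\eta\,\xi+\frac{(\bw,\bz)}{n^2}\Big]+\Nc(\bq,\xi)+\langle U_n'(\eta),\xi\rangle\\
+n\int_M\tr_\eta\bw\cdot\tr_\eta\bz+\frac{(\bw,\bz)}n+n\,\dot m\,Dm(\eta)\xi=\lambda\,\ell_n(\bq,\xi).
\end{multline}
Equation \eqref{eq:gal} extends to time-dependent $(\xi,\bz)$ if $-n^{-2}(\bw,\partial_t\bz)$ is added on the left. A periodic solution of \eqref{eq:gal} is called an \emph{approximate solution}. Its energy and dissipation are
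\begin{align*}
E_n&=\frac12\int_{\Omega_\eta}|\bu|^2+\frac12\int_M|\partial_t\eta|^2+\frac{\norm\bw_{L^2}^2}{2n^2}+U_n(\eta),\\
\Delta_n&=\norm{\nabla\bu}_{L^2(\Omega_\eta)}^2+n\norm{\tr_\eta\bw}_{L^2(M)}^2+\frac{\norm\bw_{L^2}^2}n+n\,\dot m^2.
\end{align*}
On $M$ we have $\tr_\eta\bu=\partial_t\eta\,\nu+\tr_\eta\bw$, and $\bu$ satisfies the conditions on $\Gamma_D$ and $\Gamma_p$ exactly. So Lemma~\ref{lem:tools}(1) gives $X^2\le C\Delta_n$, with $C$ independent of $R$.

Put $\ba=(v,\bw)$ with $v=\partial_t\eta$. By \eqref{eq:rey}, equation \eqref{eq:gal} is the ordinary differential system
\begin{equation}\label{eq:ode}
\dot\eta=v,\qquad\mathsf M(\eta)\dot\ba+\mathsf G(\eta,\ba)+\mathsf D(\eta)\ba+(\nabla U_n(\eta),0)=\lambda\,\mathsf f(t,\eta).
\end{equation}
Its coefficients are continuous, by \eqref{eq:lines}. The matrices $\mathsf M$ and $\mathsf D$ belong to the kinetic part of $E_n$ and to $\Delta_n$, and are positive definite. The term $\mathsf G$ is quadratic in $\ba$. If $v=0$, then $\mathsf G\cdot\ba=\int(\curl\bw\times\bw)\cdot\bw=0$.

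\begin{lemma}\label{lem:bounds}
Every approximate solution satisfies
\begin{equation}\label{eq:bounds}
\int_I\Delta_n+\max_IE_n-\min_IE_n\le C_T,\qquad\max_IE_n+\norm{\mu_n}_{L^1(I\times M)}\le C(R),
\end{equation}
where $C_T$ does not depend on $R$. Moreover, $\norm\eta_\infty\le L+o(1)$ and $\max_I|m(\eta)|=o(1)$ as $n\to\infty$, uniformly among approximate solutions.
\end{lemma}

\begin{proof}
Testing with $(\partial_t\eta,\bw)$ and using \eqref{eq:rey} gives
\begin{equation}\label{eq:En}
E_n'+\Delta_n=\lambda\,\ell_n(\bu,\partial_t\eta).
\end{equation}
The right side is at most $C\dd_n\Delta_n^{1/2}$ in absolute value. This proves the first bound.

Next test with $\xi=\eta-c_{\rm id}(\eta)\chi\in H_n$ and $\bz=0$. Then $Dm(\eta)\xi=m$, $\int_I\dot m\,m=0$ and $\mu_n\xi\ge(L-c_1)|\mu_n|$. Since $\eta(t)\in\mathcal A$, estimate \eqref{eq:basic} gives
\[
(L-c_1)\norm{\mu_n}_{L^1}+n\int_Im^2\le C(R).
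\]
As $n(|\eta|-L)_+^2\le L_1|\mu_n|$, we obtain $\int_IE_n\le C(R)$, and then $\max E_n\le C(R)$. In particular $\norm{(|\eta|-L)_+}_{L^2}^2+m^2\le C(R)/n$ at all times. The last claim follows because $\mathcal A$ is equicontinuous.
\end{proof}

\subsection{Compactness and the limit $n\to\infty$}

\begin{proposition}\label{prop:limit}
Let $(\eta_n,\bw_n)$ be approximate solutions along a sequence $n\to\infty$, with parameters $(\tau_n,\lambda_n)\to(\tau,\lambda)$. Then there is a solution with stops $(\bu,\eta,\mu)$ for the energy $K_\tau$ and the load $\lambda$ such that, for a subsequence, $\eta_n\to\eta$ uniformly and $E_n\to E$ in $L^1(I)$. If $\norm{\eta_n}_\infty\le L$ for all $n$, then $\mu=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: Weak limits.} By \eqref{eq:bounds} and the Arzel\`a--Ascoli theorem we may assume that $\eta_n\to\eta$ in $C(I;W^{1,4}(M))$. We may also assume that $\bu_n,\nabla\bu_n,\partial_t\eta_n$ converge weakly in $L^2$ to $\bu,\nabla\bu,\partial_t\eta$, and that $\mu_n\to\mu$ weakly-$*$ as measures. By Lemma~\ref{lem:bounds}, $\norm\eta_\infty\le L$ and $m(\eta)=0$. The measure $\mu$ is supported in $\{|\eta|=L\}$ and $\eta\mu\ge0$. It vanishes if $\norm{\eta_n}_\infty\le L$.

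Using \eqref{eq:lines} locally in time, with smooth $\beta<\eta$, we see that the traces of $\bu_n$ converge weakly to the trace of $\bu$. Furthermore, $\tr_{\eta_n}\bw_n$ on $M$ and $\dv\bu_n=\psi_0\dot m_n$ tend to zero in $L^2$. Hence $(\bu,\partial_t\eta)\in\V_\eta$ for almost all $t$.

\emph{Step 2: Strong convergence of the velocities.} We use two countable families of test functions:
\begin{itemize}
\item $(\Pi_{\eta_n}\xi,0)$ on $I$, where $\xi$ runs through a basis of $\bigcup_jH_j$;
\item $(0,\bz)$ with $\bz\in Z\cap W^\beta$, on a closed interval with rational endpoints on which $\beta<\eta$.
\end{itemize}
For large $n$ they are allowed in \eqref{eq:gal}, and the terms containing $Dm$ or $\tr_{\eta_n}\bz$ vanish. By \eqref{eq:basic} and Lemma~\ref{lem:tools}(3), the derivative of the bracket in \eqref{eq:gal} is bounded by
\[
C\big(1+\Delta_n+\dd_n^2+\norm{\mu_n(t)}_{L^1(M)}\big).
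\]
So the bracket is bounded in $W^{1,1}$, and $n^{-2}(\bw_n,\bz)\to0$ uniformly. Along a diagonal subsequence, each bracket therefore converges almost everywhere to its weak limit. That limit is the $L^2$ product of $(\bu,\partial_t\eta)$ with $(\F(J_\eta\Pi_\eta\xi),\Pi_\eta\xi)$ or with $(\bz,0)$.

Fix a time $t$ at which all these limits hold and $(\bu(t),\partial_t\eta(t))\in\V_{\eta(t)}$. Consider any subsequence along which $\Delta_n(t)$ is bounded. Then $\tr_{\eta_n}\bw_n(t)\to0$ in $L^2(M)$ and $\dot m_n(t)\to0$. By Lemma~\ref{lem:tools}(2), a further subsequence of $(\bu_n(t),\partial_t\eta_n(t))$ converges strongly in $L^2\times L^2$ to an element of $\V_{\eta(t)}$. By Lemma~\ref{lem:orth}, this element is $(\bu(t),\partial_t\eta(t))$. Thus, for every $N$ and almost every $t$,
\[
\mathbf 1_{\{\Delta_n(t)\le N\}}\big(\norm{\bu_n(t)-\bu(t)}_{L^2}^2+\norm{\partial_t\eta_n(t)-\partial_t\eta(t)}_{L^2}^2\big)\to0.
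\]
The expression in parentheses is uniformly bounded, and $|\{\Delta_n>N\}|\le C_T/N$. Dominated convergence shows that $\bu_n\to\bu$ and $\partial_t\eta_n\to\partial_t\eta$ strongly in $L^2_tL^2_x$. Interpolation with the bound in $L^2_tL^5_x$ gives $\bu_n\to\bu$ in $L^2_tL^4_x$.

\emph{Step 3: Strong convergence of the energy.} By mollifying in time and projecting, choose $\tilde\eta_n\in C^1(I;H_n)$ that converge to $\eta$ uniformly and in $L^2_tH^2_x\cap H^1_tL^2_x$. Put
\[
\xi_n=\eta_n-\tilde\eta_n-c_n\chi,\qquad c_n=\frac{Dm(\eta_n)(\eta_n-\tilde\eta_n)-m(\eta_n)}{\int_M\chi J_{\eta_n}}.
\]
Then $Dm(\eta_n)\xi_n=m(\eta_n)$. By Step 2, $c_n\to0$ in $H^1(I)$, and $\xi_n\to0$ uniformly and in $L^2_tH^1_x\cap H^1_tL^2_x$. Test \eqref{eq:gal} with $(\xi_n,0)$. By \eqref{eq:basic} and the bound on $\mu_n$,
\[
\int_I\Big(\langle K_{\tau_n}'(\eta_n),\eta_n-\eta\rangle+n\,m(\eta_n)^2\Big)dt\to0.
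\]
Weak convergence gives $\int_I\langle K'_{\tau_n}(\eta),\eta_n-\eta\rangle\to0$. So \eqref{eq:gard} yields $\eta_n\to\eta$ in $L^2_tH^2_x$ and $n\int_Im(\eta_n)^2\to0$. Finally,
\[
n\int_I\int_M(|\eta_n|-L)_+^2\le\norm{(|\eta_n|-L)_+}_\infty\norm{\mu_n}_{L^1}\to0,\qquad\int_I\frac{\norm{\bw_n}_{L^2}^2}{n^2}\le\frac{C_T}n.
\]
Hence $E_n\to E$ in $L^1(I)$. Now \eqref{eq:energy} follows from \eqref{eq:En} and weak lower semicontinuity.

\emph{Step 4: The weak formulation.} Let $\xi^0\in C^1(I;H_j)$ and test with $(\Pi_{\eta_n}\xi^0,0)$. These functions converge to $\xi=\Pi_\eta\xi^0$ in $C_tH^2_x\cap H^1_tL^2_x$. The fields $\F(J_{\eta_n}\Pi_{\eta_n}\xi^0)$ converge in $C_t(H^1\cap L^\infty)_x\cap H^1_tL^2_x$. By Steps 1--3, each term of \eqref{eq:gal} contains at most one factor that converges only weakly. So \eqref{eq:weak} holds for $(\F(\xi J_\eta),\xi)$. In the same way it holds for $(\varphi\bz_0,0)$ with $\varphi\bz_0$ as in \eqref{eq:simple}.

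Let now $(\bq,\xi)$ be any test pair. Then $\xi=\Pi_\eta\xi$, and $(\F(\xi J_\eta),\xi)$ is a test pair, because $\xi\in C_tH^1_x\cap L^2_tL^\infty_x$. Approximate $\xi$ by functions $\xi^0$ as above in $L^2_tH^2_x\cap H^1_tL^2_x$, and also uniformly if $\xi$ is continuous. By \eqref{eq:basic}, with $X_0\in L^\infty(I)$, identity \eqref{eq:weak} extends to $(\F(\xi J_\eta),\xi)$. The remainder $(\bq-\F(\xi J_\eta),0)$ is covered by Lemma~\ref{lem:dens}, since $\curl\bu\times\bu\in L^1_tL^{4/3}_x$.
\end{proof}

\subsection{Existence of a discrete time-periodic solution}\label{sec:degree}
We use the continuation theorem of Capietto, Mawhin and Zanolin \cite[Theorem 2]{CMZ}.

\begin{theorem}\label{thm:CMZ}
Let $f:I\times\R^N\times[0,1]\to\R^N$ be continuous with $f(t,x,0)=f_0(x)$, and let $\mathcal O\subset C(I;\R^N)$ be open and bounded. Assume that $x'=f(t,x,\lambda)$ has no solution on $\partial\mathcal O$ for $\lambda\in[0,1)$, and that the Brouwer degree $\deg(f_0,\mathcal O\cap\R^N,0)$ is non-zero. Then $x'=f(t,x,1)$ has a solution in $\overline{\mathcal O}$.
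\end{theorem}

With $a,b$ from \eqref{eq:coerc}, we now fix $R$ such that
\begin{equation}\label{eq:R}
aR^2-b-C_T>C_0(1+\D^2),\qquad R^2>K_0(c_1\chi).
\end{equation}
None of the other constants in \eqref{eq:R} depends on $R$.

\begin{lemma}\label{lem:degree}
For all large $n$ and all $\tau,\lambda\in[0,1]$, no approximate solution meets $\partial\U_n$, and $\deg(\nabla U_n,\U_n,0)=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bounds}, the values $\norm\eta_\infty=L_1$ and $|m|=m_0$ are not attained for large $n$. Suppose that $\max_I\norm{\eta_n}_{H^2}=R$ for approximate solutions along a sequence $n\to\infty$. Then $\min_IE_n\ge aR^2-b-C_T$ by \eqref{eq:coerc} and \eqref{eq:bounds}. Proposition~\ref{prop:limit} gives a solution with stops whose energy obeys the same lower bound. By \eqref{eq:R}, this contradicts Corollary~\ref{cor:apriori}.

Zeros of $\nabla U_n$ are constant approximate solutions with $\bw=0$ and $\lambda=0$. So there are none on $\partial\U_n$, and the degree does not depend on $\tau$. Take $\tau=0$ and $\Xi(\eta)=\eta-c_{\rm id}(\eta)\chi$. By convexity of $K_0$,
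\[
\langle U_n'(\eta),\Xi(\eta)\rangle\ge K_0(\eta)-K_0(c_1\chi)+(L-c_1)\,n\int_M(|\eta|-L)_++n\,m(\eta)^2.
\]
The right side is positive on $\partial\U_n$ for large $n$. If $\norm\eta_{H^2}=R$, this follows from \eqref{eq:R}. Otherwise one of the last two terms is at least a fixed multiple of $n$, by equicontinuity of $\mathcal A$. Hence the degree equals $\deg(\Xi,\U_n,0)$.

In an open cavity $\Xi$ is the identity and $0\in\U_n$. In a closed cavity, $\Xi(\eta)=0$ means that $\eta=c\chi$ and $m(\eta)=0$. By Lemma~\ref{lem:shift} there is exactly one such point, and it lies in $\U_n$. Differentiating \eqref{eq:shift} there in the direction $\chi$ gives $Dc_{\rm id}\chi=0$. So $\det D\Xi=1-Dc_{\rm id}\chi=1$.
\end{proof}

\begin{lemma}\label{lem:exist}
Let $n$ be as in Lemma~\ref{lem:degree}, let $\tau=1$ and $\lambda_1\in[0,1]$. Let $\U\subset\U_n$ be open and contain all zeros of $\nabla U_n$ in $\U_n$. Then there is an approximate solution with values in $\overline\U$ which either has the load $\lambda_1$, or has a load $\lambda\le\lambda_1$ and meets $\partial\U$.
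\end{lemma}

\begin{proof}
Solve \eqref{eq:ode} for $(\dot\eta,\dot\ba)$ and extend the forced and unforced parts of the right side continuously to all $\eta\in H_n$. Let $\mathcal O$ consist of the periodic continuous $(\eta,v,\bw)$ with
\[
\eta(t)\in\U,\qquad\norm{v(t)}_{L^2}^2+n^{-2}\norm{\bw(t)}_{L^2}^2<2C(R)+1\qquad\text{for all }t,
\]
where $C(R)$ is from \eqref{eq:bounds}. A solution in $\partial\mathcal O$ must meet $\partial\U$. The unforced vector field is
\[
f_0=\big(v,\,-\mathsf M^{-1}(\mathsf G+\mathsf D\ba+(\nabla U_n,0))\big).
\]
Deform $\mathsf M$ and $\mathsf D$ linearly to the identity, and $\mathsf G$ to zero. At a zero of any of the deformed fields we have $v=0$. Taking the product with $\ba$ then gives $\bw=0$, and so $\nabla U_n(\eta)=0$. The deformation is thus admissible. It ends at $(v,-v-\nabla U_n(\eta),-\bw)$, whose degree is $\pm\deg(\nabla U_n,\U,0)=\pm1$ by excision. Apply Theorem~\ref{thm:CMZ} with the loads $\lambda\lambda_1$, $\lambda\in[0,1]$.
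\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $\U=\U_n$ and $\lambda_1=1$ in Lemma~\ref{lem:exist}. By Lemma~\ref{lem:degree} there is an approximate solution with $\tau=\lambda=1$ for every large $n$. Proposition~\ref{prop:limit} gives a solution with stops. The estimates \eqref{eq:main} follow from \eqref{eq:diff} and Corollary~\ref{cor:apriori}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We first show that there is $L>0$ such that, for $\norm\eta_\infty\le L$ and a fixed $\chi$,
\begin{equation}\label{eq:small}
K(\eta)\ge C^{-1}\norm\eta_{H^2}^2,\qquad\langle K'(\eta),\eta\rangle\ge\tfrac32K(\eta),\qquad|\langle K'(\eta),\chi\rangle|\le C(\norm\eta_{H^2}+\norm\eta_{H^2}^2).
\end{equation}
This is clear for linear shells. In the nonlinear case, the linear parts of \eqref{eq:GR} are
\[
\G^{\rm lin}=2\eta S,\qquad\mathbb R^{\rm lin}=\nabla^2\eta-\eta(\kappa_1+\kappa_2)S-\eta S^2.
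\]
Their energy $K^{\rm lin}$ controls $\norm{\nabla^2\eta}_{L^2}^2+\norm{\eta S}_{L^2}^2$. This quantity vanishes only for $\eta=0$: either $\eta$ is clamped, or $M$ is a closed surface, in which case $\eta$ is constant and $S\not\equiv0$. By compactness, $K^{\rm lin}$ is coercive on $H^2_0(M)$.

By \eqref{eq:GR} and \eqref{eq:GN}, both $\G(\eta)$ and $D\G(\eta)\eta$ differ from $\G^{\rm lin}$ by at most $CL\norm\eta_{H^2}$ in $L^2$. The same is true for $\Rs$. Hence
\[
|K(\eta)-K^{\rm lin}(\eta)|+|\langle K'(\eta),\eta\rangle-2K^{\rm lin}(\eta)|\le CL\norm\eta_{H^2}^2,
\]
which gives the first two inequalities for small $L$. The third holds because $\G$ and $\Rs$ are $O(\norm\eta_{H^2})$ in $L^2$, while $D\G\,\chi$ and $D\Rs\chi$ are $O(1+\norm\eta_{H^2})$.

Take $L\le L_*$ small, so that $L$ is admissible for every $\sigma K$. Take $\varepsilon$ so small that $|V|\le L^2$ and $\Vol(-L)<V<\Vol(L)$. Theorem~\ref{thm:B} gives a solution with stops for $\sigma K$. Write $\Pi_\eta\eta=\eta-c\chi$. Since $\eta J_\eta-\int_0^\eta J\,ds=O(\eta^2)$,
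\[
|c|\le C(|V|+\norm\eta_{L^2}^2)\le C\min\{|V|+L\norm\eta_{H^2},\,L^2\},\qquad|c'|\le C\norm{\partial_t\eta}_{L^2},
\]
with $C$ independent of small $L$. For $L$ small we have $|c|\le L$, and \eqref{eq:small} gives $|c\langle K'(\eta),\chi\rangle|\le\frac12K(\eta)+CV^2$. As $\sigma\ge1$,
\[
\langle\sigma K'(\eta),\eta-c\chi\rangle\ge\sigma K(\eta)-C\sigma V^2,\qquad c^2+\norm\eta_{H^1}^2\le C(\sigma K(\eta)+\sigma V^2).
\]
Now fix $L$. Proposition~\ref{prop:apriori} with $\Phi=\mathrm{id}$ gives $\esssup E\le C(\D^2+\sigma V^2)$, where $C$ is independent of $\sigma$ and $T$. By \eqref{eq:small}, $\norm\eta_\infty^2\le C(\D^2/\sigma+V^2)\le C\varepsilon$. For small $\varepsilon$ this is less than $L^2$, so $\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\lambda_L\in[0,\infty]$ be the infimum of the loads that admit no weak solution with $\norm\eta_\infty\le L$. Then (1) holds, and nothing remains to be shown if $\lambda_L=\infty$. Otherwise we rescale the forces so that $\lambda_L<1$. We choose loads $\lambda^j\le1$ without such a solution, with $\lambda^j\to\lambda_L$.

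Let $\tau=1$ and $\U=\{\eta\in\U_n:\norm\eta_\infty<L\}$. For large $n$, all zeros of $\nabla U_n$ in $\U_n$ lie in $\U$. If not, Proposition~\ref{prop:limit} would give an unforced solution with stops and $\norm\eta_\infty=L$, against \eqref{eq:E}.

Apply Lemma~\ref{lem:exist} with $\lambda_1=\lambda^j$. For fixed $j$, the first alternative occurs for only finitely many $n$, since otherwise Proposition~\ref{prop:limit} would give a weak solution for the load $\lambda^j$. So there are $n_j\to\infty$ and approximate solutions with loads at most $\lambda^j$ that meet $\partial\U$. By Lemma~\ref{lem:degree} they satisfy $\norm{\eta_{n_j}}_\infty=L$. By Proposition~\ref{prop:limit}, a subsequence converges to a solution with $\mu=0$, $\norm\eta_\infty=L$ and a load $\lambda\le\lambda_L$. This proves (2). Finally, \eqref{eq:E} forces $\lambda>0$, so $\lambda_L>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
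(1) In all the listed cases every $L<L_0$ is admissible, and $K$ is convex and vanishes only at $0$. For flat nonlinear plates this holds because $\G=\bp\otimes\bp$ and $\Rs=\nabla^2\eta$.

For an unforced solution with stops, \eqref{eq:diff} gives $\bu=0$ and $\partial_t\eta=0$. The pair $(\F(\eta J_\eta),\eta)$ is a test pair: in the closed flat case, $\int\eta J_\eta=V=0$. It yields
\[
TK(\eta)\le T\langle K'(\eta),\eta\rangle=-\int\eta\,d\mu\le0.
\]
So $\eta=0$, and \eqref{eq:E} holds for every $L<L_0$. The number $\lambda_L$ in the previous proof satisfies $\lambda_L\le\lambda^*$. Hence Theorem~\ref{thm:C} gives the claim.

(2) Here $\int_I\int_Mg\,\partial_t\eta=0$, so \eqref{eq:energy} forces $\bu=0$ and $\partial_t\eta=0$. In an open cavity every $\xi\in H^2_0(M)$ extends to a test pair. So \eqref{eq:weak} is equivalent to $K'(\eta)=\lambda g$. The only candidate is thus $\bu=0$, $\eta=\lambda(K')^{-1}g$, and it is a weak solution exactly when $\norm\eta_\infty<L_0$.
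\end{proof}

\begin{thebibliography}{99}

\bibitem{BMP} L.~Boccardo, F.~Murat and J.-P.~Puel, Existence of bounded solutions for non linear elliptic unilateral problems, \emph{Ann. Mat. Pura Appl.} 152 (1988), 183--196.

\bibitem{Bog} M.~E.~Bogovski\u{\i}, The solution of some problems of vector analysis related to the operators div and grad, \emph{Tr. Semin. S.~L.~Soboleva} 1 (1980), 5--40.

\bibitem{BG} D.~Bonheure and G.~P.~Galdi, Global weak solutions to a time-periodic body-liquid interaction problem, \emph{Ann. Inst. H. Poincar\'e C}; arXiv:2309.06602.

\bibitem{BMR} F.~Brandt, C.~M\^indril\u{a} and A.~Roy, Strong time-periodic solutions for a multilayered fluid-structure interaction system with nonlinear coupling, arXiv:2507.07918.

\bibitem{BS} D.~Breit and S.~Schwarzacher, Navier--Stokes--Fourier fluids interacting with elastic shells, arXiv:2101.00824.

\bibitem{CMZ} A.~Capietto, J.~Mawhin and F.~Zanolin, Continuation theorems for periodic perturbations of autonomous systems, \emph{Trans. Amer. Math. Soc.} 329 (1992), 41--72.

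\bibitem{Cas} J.-J.~Casanova, Existence of time-periodic strong solutions to a fluid--structure system, \emph{Discrete Contin. Dyn. Syst.} 39 (2019), 3291--3313.

\bibitem{CDEG} A.~Chambolle, B.~Desjardins, M.~J.~Esteban and C.~Grandmont, Existence of weak solutions for the unsteady interaction of a viscous fluid with an elastic plate, \emph{J. Math. Fluid Mech.} 7 (2005), 368--404.

\bibitem{CR} I.~Chueshov and I.~Ryzhkova, A global attractor for a fluid--plate interaction model, \emph{Commun. Pure Appl. Anal.} 12 (2013), 1635--1656.

\bibitem{Ci05} P.~G.~Ciarlet, \emph{An Introduction to Differential Geometry with Applications to Elasticity}, Springer, 2005.

\bibitem{FS} H.~Fujita and N.~Sauer, On existence of weak solutions of the Navier--Stokes equations in regions with moving boundaries, \emph{J. Fac. Sci. Univ. Tokyo Sect. I} 17 (1970), 403--420.

\bibitem{Gr08} C.~Grandmont, Existence of weak solutions for the unsteady interaction of a viscous fluid with an elastic plate, \emph{SIAM J. Math. Anal.} 40 (2008), 716--737.

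\bibitem{KMNT} O.~Kreml, V.~M\'acha, \v{S}.~Ne\v{c}asov\'a and S.~Trifunovi\'c, On time-periodic solutions to an interaction problem between compressible viscous fluids and viscoelastic beams, arXiv:2307.02687.

\bibitem{LR14} D.~Lengeler and M.~R\r{u}\v{z}i\v{c}ka, Weak solutions for an incompressible Newtonian fluid interacting with a Koiter type shell, \emph{Arch. Ration. Mech. Anal.} 211 (2014), 205--255.

\bibitem{M26} C.~M\^indril\u{a}, Time-periodic solutions for viscous fluids interacting with nonlinear Koiter plates, arXiv:2605.19051.

\bibitem{MR25} C.~M\^indril\u{a} and A.~Roy, Multilayered fluid-structure interactions: existence of weak solutions for time-periodic and initial-value problems, arXiv:2501.06820.

\bibitem{MR26} C.~M\^indril\u{a} and A.~Roy, Existence of weak solutions for incompressible fluid--Koiter shell interactions with Navier slip boundary condition, arXiv:2602.20016.

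\bibitem{MSplate} C.~M\^indril\u{a} and S.~Schwarzacher, Time-periodic weak solutions for an incompressible Newtonian fluid interacting with an elastic plate, \emph{SIAM J. Math. Anal.} 54 (2022), 4139--4162.

\bibitem{MSshell} C.~M\^indril\u{a} and S.~Schwarzacher, Time-periodic weak solutions for the interaction of an incompressible fluid with a linear Koiter type shell under dynamic pressure boundary conditions, arXiv:2303.13625.

\bibitem{MuS} B.~Muha and S.~Schwarzacher, Existence and regularity of weak solutions for a fluid interacting with a non-linear shell in three dimensions, \emph{Ann. Inst. H. Poincar\'e C} 39 (2022), 1369--1412.

\bibitem{St} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
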